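\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\title[Phase transition in white $\alpha$-stable systems]
{Phase transition and hysteresis of infinite white $\alpha$-stable systems with nearest neighbour ferromagnetic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\mcl}{\mathcal}

\begin{document}

\begin{abstract}
We study the nearest neighbour ferromagnet of real spins on $\Z^d$, $d\ge2$, whose gradient flow is driven by independent symmetric $\alpha$-stable processes. We construct an even polynomial potential such that, for every $1\le\alpha<2$ and all sufficiently weak noise, the system has at least three invariant measures, two of which break the spin flip symmetry. All three phases survive every small external field, constant or not. So the uniqueness regime of these systems does end, and the Gibbs phase rule, valid for $\alpha=2$, fails for $\alpha<2$. With a suitable potential it fails for every L\'evy noise that has jumps and a moment of some positive order.

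\medskip
\noindent{\it Key words and phrases:} Phase transition, White $\alpha$-stable processes, Gibbs phase rule, Lattice pinning, L\'evy ratchet, Multiscale analysis.

\noindent{\it 2020 Mathematics Subject Classification.} 60K35, 60H10, 60G52, 82C26.
\end{abstract}
\maketitle

\section{Introduction}

The ergodic theory of infinite systems with stable noise is so far mainly a theory of uniqueness. Xu and Zegarli\'nski \cite{XZ09,XZ10} constructed lattice spin systems driven by white $\alpha$-stable noise and proved exponential mixing when the dissipation dominates the interaction. Mixing was later obtained for semilinear SPDEs \cite{PSXZ}, and for weakly interacting mean field systems without convexity \cite{LMW}. Several stationary distributions are known to occur for McKean--Vlasov equations with jumps \cite{BW}. We know of no such result for a short range gradient system on a lattice.

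In this paper we consider the standard ferromagnet of real spins: for $i\in\Z^d$, $d\ge2$,
\begin{equation}\label{e:Sys}
dX_i(t)=\beta\Big[\sum_{j\sim i}\big(X_j(t)-X_i(t)\big)-V'(X_i(t))+h_i\Big]dt+dZ_i(t).
\end{equation}
Here $j\sim i$ means that $j$ is a nearest neighbour of $i$, $V$ is a confining polynomial, $h$ is an external field, and the $Z_i$ are independent copies of a real L\'evy process $Z$. The drift is $-\beta$ times the gradient of
$$\frac12\sum_{\{i,j\}:\,i\sim j}(x_i-x_j)^2+\sum_i\big(V(x_i)-h_ix_i\big).$$
After a time change, large $\beta$ means weak noise. We answer two questions about \eqref{e:Sys}.

The first question comes from \cite{XZ10}. Its authors note that their gradient bounds, unlike the logarithmic Sobolev inequality used for Wiener noise in \cite{Ze96}, only reach weak interactions, far from the critical point. \emph{Is there a critical point at all when $\alpha<2$?} There is no formula for the invariant measures, so the Peierls argument and reflection positivity are not available. Moreover, weak stable noise leaves a well by a single jump, at a polynomial rate that does not depend on the depth of the well \cite{IP}. Theorem \ref{t:Stable} shows that a phase transition nevertheless occurs, with spontaneous breaking of the symmetry $x\mapsto-x$.

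The second question is \emph{whether the phase diagram resembles that of Wiener noise}. For Wiener noise, translation invariant stationary measures satisfying the usual moment conditions are Gibbs states \cite{Fr}. Convexity of the pressure then allows phases with different magnetizations for at most countably many constant fields \cite{LP}. We refer to this as the Gibbs phase rule. For planar Ising type models, a weak random field destroys the coexistence altogether \cite{AW}. We show that for $\alpha<2$ phases can coexist for \emph{every} small field, constant or not. A magnetized phase is then kept forever against an opposing field. By Theorem \ref{t:Levy}, heavy tails are not the cause: the presence of jumps is enough.

Coexistence on an open set of parameters was discovered by Toom \cite{To} for cellular automata; see also \cite{BG}. His asymmetric rule has been imitated by coupled map lattices \cite{GM,BK} and, through ratchets, by non-equilibrium Ising models \cite{SLK}. In \eqref{e:Sys} no such rule can be put into the coupling. The coupling is the lattice Laplacian, the drift is a gradient, and the noise is additive and independent from site to site. We choose only the one site potential.

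Let us describe the mechanism. The potential has wells near $-1$, $0$ and $1$. Consider an interface between the phases $1$ and $0$. If its normal is $(1,\dots,1)$, the gradient flow moves it, and the phase $1$ advances. If its normal is $(3,1,\dots,1)$, the lattice pins it, and the pinning is lopsided: a very small negative jump moves the interface back by one site, while a much larger positive jump has no lasting effect. In this direction the noise makes the phase $0$ advance. A droplet of either phase can therefore be enclosed in a polytope all of whose faces move inwards. A droplet of $-1$ in the phase $1$ is first turned into $0$ and then erased.

Several ingredients have a history. Direction dependent pinning is studied in \cite{CMV}, and the rectification of L\'evy noise by a sawtooth potential in \cite{DGS}. That anisotropic interface speeds can produce a coexistence region in a model with full lattice symmetry was observed in simulations of the quadratic contact process \cite{LGE}. Erosion through a chain of levels appears in \cite{GT}. Our two covering lemmas adapt the sparsity argument of \cite{Ga,DRS}, the shrinking polytopes of \cite{To,BrG} and the perturbed barriers of \cite{BBPS,BBMS}. We prove the versions that we need.

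The paper is arranged as follows. Section 2 contains the main results, an a priori bound and the covering lemmas. Section 3 constructs the potential and controls the two kinds of interface, path by path. Section 4 proves the main theorems. The appendix constructs the dynamics.

\section{Notations, assumptions, main results and key estimates}

\subsection{Notations, assumptions and main results}
Throughout, $d\ge2$. We write $|\cdot|$ for the maximum norm on $\Z^d$ and on $\Z^{d+1}$, $B(v,s)$ for the closed ball, and $e_1,\dots,e_d$ for the unit vectors. Put
$$S_i(x)=\sum_{j\sim i}x_j,\qquad g(u)=V'(u)+2du,\qquad \|h\|=\sup_i|h_i|,$$
so that the drift in \eqref{e:Sys} is $\beta[S_i(X)-g(X_i)+h_i]$. The L\'evy measure of $Z$ is denoted by $\nu$. As in \cite{XZ10}, the state space $\mathbb B$ consists of the configurations of at most polynomial growth.

\begin{assumption}\label{a:Main}
The function $g$ is an increasing polynomial, $\|h\|<\infty$, and $\E|Z(1)|^p<\infty$ for some $p\in(0,1]$.
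\end{assumption}

Under this assumption \eqref{e:Sys} defines a Markov process on $\mathbb B$ (Proposition \ref{p:Exist}). All the potentials constructed below tend to $+\infty$ at $\pm\infty$ and satisfy $\inf g'>0$. Fix an accuracy $\e\in(0,1/4)$.

\begin{defn}\label{d:Phase}
Let $\sigma\in\{-1,0,1\}$ and $s>0$. The system \emph{has the phase $\sigma$ at scale $s$} if:
\begin{enumerate}
\item the solution with $X_i(0)=s\sigma$ for all $i$ satisfies
$$\PP\big(|X_i(t)-s\sigma|>s\e\big)\le\e\qquad\text{for all }i\in\Z^d,\ t\ge0;$$
\item there is an invariant probability measure $\mu^\sigma$ on $\mathbb B$, translation invariant if $h$ is constant, with $\mu^\sigma(|x_i-s\sigma|>s\e)\le\e$ for all $i$.
\end{enumerate}
\end{defn}

The measures $\mu^\sigma$ for different $\sigma$ are clearly distinct.

\begin{thm}\label{t:Stable}
Let $0<\alpha_0<2$. There are an even polynomial $V$ and $h_0>0$, depending only on $d,\alpha_0,\e$, with the following property. If $Z$ is symmetric $\alpha$-stable with $\alpha_0\le\alpha<2$, then there is $\beta_0$ such that for all $\beta\ge\beta_0$ and all $\|h\|\le h_0$ the system \eqref{e:Sys} has the three phases $-1,0,1$ at scale $1$.
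\end{thm}

\begin{thm}\label{t:Levy}
Let $Z$ be any L\'evy process with $\nu\neq0$ and with a finite moment of some positive order. There are a polynomial $V$ and $s,h_0,\beta_0>0$ such that for all $\beta\ge\beta_0$ and all $\|h\|\le h_0$ the system \eqref{e:Sys} has two phases at scale $s$. If $\nu$ charges both half lines, then $V$ can be taken even, and there are three phases.
\end{thm}

\begin{rem}
For $1<\alpha<2$ and $h=0$, our system belongs to the class of \cite{XZ10}, with $J_i=-\beta g$ and $I_i=\beta S_i$. If $I_i$ is multiplied by a positive factor smaller than $\inf g'/(2d)$, the exponential mixing theorem of \cite{XZ10} applies. At the factor $1$ there are three invariant measures. So uniqueness is lost as the interaction grows.
\end{rem}

\begin{rem}
The potential is specially constructed. Any increasing polynomial $g$ that satisfies \eqref{e:g} below will do, but the quartic double well is not covered. We do not classify the invariant measures or prove mixing within a phase.
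\end{rem}

The following notations are used in all the proofs.
\begin{itemize}
\item We work with $Y(t)=X(t/\beta)$ and $\xi_i(t)=Z_i(t/\beta)$, and set $\xi_i(t)=0$ for $t<0$. Thus $dY_i=[S_i(Y)-g(Y_i)+h_i]dt+d\xi_i$.
\item Time is cut into \emph{epochs} $E_n=[nN,(n+1)N]$. The length $N\ge1$ will be proportional to $\beta$.
\item A \emph{cell} is a point $v=(i,n)\in\Z^{d+1}$. For $K\subset\Z^{d+1}$ we write $K_n=\{i:(i,n)\in K\}$.
\item For $v=(i,n)$ with $n\ge0$ put
$$M_v=\sup_{t\in E_n}|Y_i(t)|,\qquad W_v=\sup_{t\in E_n}\ \sup_{t-1\le u\le t}|\xi_i(t)-\xi_i(u)|.$$
For $n<0$ put $M_v=W_v=0$.
\item $R=10$.
\end{itemize}

\subsection{Key estimates}

\subsubsection{An a priori bound}
The first estimate says that a large increment of the noise is felt only within a logarithmic distance.

\begin{lem}\label{l:Apriori}
Suppose that $g(u)\operatorname{sgn}u\ge8d|u|$ for $|u|\ge2$, that $\|h\|\le1$, and that $|X_i(0)|\le1$ for all $i$. Then
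\begin{equation}\label{e:Apriori}
M_v\le\sum_{k\ge0}2^{1-k}\Big(1+\max_{|w-v|\le k}W_w\Big).
\end{equation}
In particular $\sup_{i,t}\E|X_i(t)|^p<\infty$.
\end{lem}

\begin{proof}
Let $v=(i,n)$ and $t\in E_n$. Let $m$ be the maximum of $M_w$ over $w\in B(i,1)\times\{n-1,n\}$, and put $b=2+m/2+W_v$. At times in $[(t-1)^+,t]$ when $Y_i>b$, the drift of $Y_i$ is at most $2dm+1-8db\le-4db$.

If $Y_i>b$ on this whole interval, then $t>1$ and $Y_i(t)\le m+W_v-4db<0$, which is absurd. So let $s$ be the supremum of the times in the interval with $Y_i\le b$. Then $Y_i(s)\le b$, or $s>t-1$ and $Y_i(s-)\le b$. The drift is negative on $(s,t]$, hence $Y_i(t)\le b+W_v$. The same argument applies to $-Y_i$, and so
$$M_v\le2+2W_v+m/2.$$
Iterating gives \eqref{e:Apriori}. The remainder tends to zero because the solution grows polynomially in $i$ on $[0,(n+1)N]$.

Finally $\sup_w\E W_w^p<\infty$ by \cite[Theorem 25.18]{Sa}. Raise \eqref{e:Apriori} to the power $p\le1$ and bound each maximum by a sum to get the last assertion.
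\end{proof}

\subsubsection{Covering rare cells by shrinking droplets}
For $m\in\{1,3\}$ let $\Lambda_m$ be the set of the $2^d$ linear forms
$$\lambda(i)=\pm m\,i_1\pm i_2\pm\dots\pm i_d.$$
Call $K\subset\Z^{d+1}$ \emph{$m$-closed} if for every $(i,n)\notin K$ there is $\lambda\in\Lambda_m$ such that
\begin{equation}\label{e:Closed}
\lambda(j)\le\lambda(i)\qquad\text{for all }j\in(K_{n-1}\cup K_n)\cap B(i,R).
\end{equation}

Given an integer $\ell\ge2R$, put $\ell_k=\ell^{(k+1)^2}$ for $k\ge0$. A \emph{sparse family} is a sequence of sets $Q_k\subset\Z^{d+1}$ such that distinct points of $Q_k$ are more than $\ell_{k+1}/4$ apart. For such a family write
$$\mcl N(c)=\bigcup_{k\ge0}\ \bigcup_{q\in Q_k}B(q,c\ell_k).$$

\begin{lem}\label{l:Closed}
Let $c\ge1$ and $c^*=2(d+3)c+2$. If $\ell$ is large enough in terms of $c$ and $d$, then for every sparse family and each $m\in\{1,3\}$ there is an $m$-closed set $K$ with $\mcl N(c)\subset K\subset\mcl N(c^*)$.
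\end{lem}

\begin{proof}
Put $H=2(d+3)c^*+2$. Take $\ell$ so large that, for all $k$,
\begin{equation}\label{e:Scales}
\sum_{l\ge0}\frac{16H\ell_l}{\ell_{l+1}}\le\frac1{2R},\qquad 2H\sum_{l<k}\ell_l\le\ell_k,\qquad16c^*\ell_k\le\ell_{k+1}.
\end{equation}

\noindent\underline{\emph{Step 1:}} Faces that avoid all smaller scales. Fix $q=(i_q,n_q)\in Q_k$ and $\lambda\in\Lambda_m$. Start from the affine function
$$\psi(i,n)=\lambda(i-i_q)+\tfrac12(n-n_q)-(d+3)c\ell_k.$$
We modify it in stages $l=k-1,\dots,0$. At stage $l$, for every $q'\in Q_l$ at which the current function satisfies $|\psi(q')|\le H\ell_l$, subtract the tent
$$v\mapsto2H\ell_l\big(1-8|v-q'|/\ell_{l+1}\big)^+.$$
The tents of one stage have disjoint supports, and each vanishes at the other points of $Q_l$. So after stage $l$ we have $|\psi|\ge H\ell_l$ on $Q_l$.

Call the final function $\psi_{q,\lambda}$. By \eqref{e:Scales}, the total amount subtracted lies in $[0,\ell_k]$ and is $1/(2R)$-Lipschitz. Hence $\psi_{q,\lambda}$ is $(d+3)$-Lipschitz. The stages after $l$ change the function by at most $\ell_l$, so $|\psi_{q,\lambda}|\ge(H-1)\ell_l>2(d+3)c^*\ell_l$ on $Q_l$. Therefore
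\begin{equation}\label{e:Avoid}
\psi_{q,\lambda}\text{ has a constant strict sign on }B(q',2c^*\ell_l)\quad\text{for }q'\in Q_l,\ l<k.
\end{equation}

\noindent\underline{\emph{Step 2:}} Droplets. The droplet of level $k$ at $q\in Q_k$ is
$$\Delta_q=\{(i,n):\ n\ge n_q-c\ell_k,\ \ \psi_{q,\lambda}(i,n)\le0\text{ for all }\lambda\in\Lambda_m\}.$$
Since $|i|\le\max_\lambda\lambda(i)\le(d+2)|i|$, we have $B(q,c\ell_k)\subset\Delta_q\subset B(q,c^*\ell_k)$. Let $K$ be the union of the droplets of all levels.

Let $(i,n)\notin K$ and $\Omega=B(i,R)\times\{n-1,n\}$. If no droplet meets $\Omega$, then \eqref{e:Closed} is empty. If $\Delta_q$ meets $\Omega$, then $n\ge n_q-c\ell_k$, so $\psi_{q,\lambda}(i,n)>0$ for some $\lambda$. This function is also nonpositive somewhere on $\Omega$.

Now, if a droplet $\Delta_{q'}$ of level $l$ meets $\Omega$, then $\Omega\subset B(q',2c^*\ell_l)$. By \eqref{e:Avoid}, droplets of two different levels cannot both meet $\Omega$. By \eqref{e:Scales} and sparsity, neither can two droplets of the same level. So $K\cap\Omega=\Delta_q\cap\Omega$. Finally, if $(j,n')\in\Omega$ and $\lambda(j)\ge\lambda(i)+1$, then
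$$\psi_{q,\lambda}(j,n')\ge\psi_{q,\lambda}(i,n)+1-\tfrac12-\tfrac R{2R}>0.$$
Thus $(j,n')\notin K$, which proves \eqref{e:Closed}.
\end{proof}

\begin{lem}\label{l:Sparse}
Given $\ell\ge2R$, $c\ge1$, $p$ and $\e$, there is $\e_1>0$ with the following property. Suppose that each cell $v$ is randomly declared good or bad and carries a random radius $\rho_v\ge0$. Suppose that both are determined by the restriction to $B(v,R)$ of a field of independent variables, and that
\begin{equation}\label{e:Rare}
\PP(v\text{ is bad})\le\e_1,\qquad\PP(\rho_v>u)\le\e_1(3/2)^{-pu}\quad(u>0).
\end{equation}
Then there is a random sparse family such that $\PP(v\in\mcl N(c))\le\e/2$ for all $v$ and, almost surely, $B(v,\rho_v+R+1)\subset\mcl N(3)$ for every bad $v$.
\end{lem}

\begin{proof}
Let $\mcl B_0$ be the set of bad cells. Let $\mcl B_{k+1}$ consist of those $v\in\mcl B_k$ for which either $\rho_v>\ell_k$, or some $w\in\mcl B_k$ satisfies $\ell_k<|w-v|\le\ell_{k+1}/4$. By induction, the event $\{v\in\mcl B_k\}$ is determined by the variables in $B(v,\ell_k/2)$. So $\pi_k=\sup_v\PP(v\in\mcl B_k)$ satisfies
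$$\pi_{k+1}\le\ell_{k+1}^{d+1}\pi_k^2+\e_1(3/2)^{-p\ell_k}.$$
Since $\ell_k^{2d+4}\ell_{k+1}^{-2d-3}\to\infty$, we can choose $\gamma>0$ with
$$2\gamma\le\inf_k\ell_k^{2d+4}\ell_{k+1}^{-2d-3},\qquad(3c)^{d+1}\gamma\le\e/2.$$
Then choose $\e_1\le\gamma\ell_0^{-d-2}$ with $2\e_1(3/2)^{-p\ell_k}\le\gamma\ell_{k+1}^{-d-2}$ for all $k$. By induction $\pi_k\le\gamma\ell_k^{-d-2}$.

Thus almost surely every bad cell lies in some $\mcl B_k\setminus\mcl B_{k+1}$. Let $Q_k$ be a maximal subset of $\mcl B_k\setminus\mcl B_{k+1}$ with mutual distances greater than $\ell_k$, chosen greedily along a fixed enumeration. By the definition of $\mcl B_{k+1}$ this family is sparse. Each $v\in\mcl B_k\setminus\mcl B_{k+1}$ has $\rho_v\le\ell_k$ and lies within $\ell_k$ of $Q_k$, which gives the inclusion. Lastly,
$$\PP(v\in\mcl N(c))\le\sum_k(3c\ell_k)^{d+1}\pi_k\le(3c)^{d+1}\gamma\le\e/2.\qedhere$$
\end{proof}

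\section{Pathwise motion of interfaces}

In this section the noise path is fixed. We are given two jump sizes
$$0<a\le z\le\frac1{100d}.$$
The potential will be such that a negative jump of size at least $a$ moves a pinned interface back, while no jump of size at most $z$ moves it forward. All the distances on the lattice in this section are bounded by $R$, whatever $a$ is. This will allow us to choose $a$ last.

\subsection{The potential}\label{s:Pot}
Put
$$\theta=\frac a{60d},\quad\eta=\frac\theta{10d},\quad r(s)=(2d)^{-s/\theta},\quad\varphi(s)=\eta(1-r(s)),\quad\delta=\frac{\eta\,r(2)}{10d}.$$
On $[0,\infty)$ we have $0\le\varphi<\eta$ and $0<\varphi'\le1$. Let
$$\bar G(u)=d+d\eta-\eta\,r(u+2\theta).$$
Define a nondecreasing Lipschitz function $G$ on $[0,\infty)$ by
\begin{equation}\label{e:G}
\begin{cases}
G(\varphi(s))=s&\text{for }0\le s\le d-\theta,\\
G=d-\theta&\text{on }[\varphi(d-\theta),5\theta],\\
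G\text{ is affine}&\text{on }[5\theta,6\theta],\\
G=\bar G&\text{on }[6\theta,1-4\theta],\\
G=\bar G(1-4\theta)&\text{on }[1-4\theta,1],\\
G(u)=G(1)+30d(u-1)/\delta&\text{for }u\ge1.
\end{cases}
\end{equation}
Extend it to an odd function. Note that
\begin{equation}\label{e:GFacts}
G(\eta)=d-\theta,\qquad G(6\theta)\ge d,\qquad G(1+\delta)\ge31d,\qquad G\le\bar G\text{ on }[0,1].
\end{equation}
The last inequality holds on $[5\theta,6\theta]$ because $\bar G$ is concave. The primitive of $G(u)-2du$ is a triple well, close to $d|u|(1-|u|)$ on $[-1,1]$ and with steep walls outside.

We take for $g$ an odd polynomial with $\inf g'>0$ and
\begin{equation}\label{e:g}
|g-G|\le\delta/4\text{ on }[-13,13],\qquad g(u)\operatorname{sgn}u\ge8d|u|\text{ for }|u|\ge2.
\end{equation}
To find one, approximate $\sqrt{G'}$ in $L^2[-13,13]$ by an even polynomial $P$. Put $g(0)=0$ and $g'(u)=P(u)^2+1/k+(u/14)^{2k}$ with $k$ large. This gives the first condition. The second holds on $[2,13]$ by the first, on $[13,15]$ because $g(13)\ge120d$, and beyond $15$ because $g'\ge8d$ there.

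Finally, put $V(u)=\int_0^ug-du^2$ and $h_0=\delta/4$. From now on $\|h\|\le h_0$, and $X_i(0)=\sigma\in\{-1,0,1\}$ for all $i$.

\subsection{Reduction to a differential equation with kicks}
Put
$$\kappa=\frac\delta{2(2d+1+\operatorname{Lip}G)},\quad T_0=20+\frac1\delta,\quad T_1=(6d+1)T_0+2,\quad T=2T_1,$$
and suppose $N\ge T$. A \emph{kick} at $i$ is a jump of $\xi_i$ of absolute size greater than $\kappa/2$. Let $\xi_i'$ be $\xi_i$ with its kicks removed, and define
$$y_i(t)=Y_i(t)-\int_{t-1}^t\big(\xi_i'(t)-\xi_i'(u)\big)du.$$
Then $y_i(0)=\sigma$, and the jumps of $y_i$ are exactly the kicks at $i$. Between kicks $y_i$ is absolutely continuous, with
\begin{equation}\label{e:yDot}
\dot y_i=S_i(Y)-g(Y_i)+h_i+\xi_i'(t)-\xi_i'(t-1).
\end{equation}

A cell $v=(i,n)$ with $n\ge0$ is \emph{good} if:
\begin{enumerate}
\item[(a)] $W_v\le1$, and $|\xi_i'(t)-\xi_i'(u)|\le\kappa$ whenever $t\in E_n$ and $t-1\le u\le t$;
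\item[(b)] all kicks at $i$ during $E_n$ lie in $[-z,z]$, at least one of them is $\le-a$, and at least one is $\ge a$;
\item[(c)] each kick at $i$ during $E_n$ is more than $T$ away in time from the ends of $E_n$ and from every other kick in $B(i,R)\times E_n$.
\end{enumerate}
Cells with $n<0$ are good, and all remaining cells are \emph{bad}. Put $\rho_v=\log_{3/2}\max(W_v,1)$. A cell $v$ is \emph{regular} if $|v-w|>\rho_w+1$ for every bad cell $w$.

For $t\in E_n$ put $\chi_i(t)=z(1-(t-s))^+$ if $s$ is the time of the last kick at $i$ in $[nN,t]$, and $\chi_i(t)=0$ if there is none.

\begin{lem}\label{l:Reg}
Let $(i,n)$ be regular and $n\ge0$. During $E_n$ we have $|y_j|\le13$ and $|y_j-Y_j|\le\kappa$ for $j\in B(i,1)$, and
\begin{gather}
|\dot y_i-S_i(y)+G(y_i)|\le\delta\quad\text{a.e.},\label{e:ODE}\\
|y_i|\le1+\delta+\chi_i.\label{e:Wall}
\end{gather}
\end{lem}

\begin{proof}
Every cell $v$ within distance $1$ of $(i,n)$ is good and satisfies $W_w\le(3/2)^{|w-v|}$ for all $w$. So $M_v\le4+8=12$ by \eqref{e:Apriori}, and (a) gives the first two bounds. By \eqref{e:yDot} and \eqref{e:g}, the left side of \eqref{e:ODE} is at most
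$$(2d+\operatorname{Lip}G+1)\kappa+\delta/4+h_0=\delta.$$
If $n\ge1$, all this also holds during $E_{n-1}$.

Whenever $|y_i|\ge1+\delta$, it decreases between kicks at speed at least $31d-26d-\delta\ge1$. Either $n=0$, or there is no kick at $i$ in the last $T$ time units of $E_{n-1}$. In both cases $|y_i(nN)|\le1+\delta$. Now \eqref{e:Wall} follows from (b) and (c).
\end{proof}

\begin{lem}[Comparison]\label{l:Comp}
Let $[t_0,t_1]\subset E_n$, and let $F$ be a set of sites $i$ with $(i,n)$ regular. Let the functions $U_i$ be uniformly bounded, right continuous and piecewise $C^1$. Suppose that $y\le U$ on $F$ at time $t_0$, and at all times on the sites outside $F$ adjacent to $F$. Suppose also that, for $i\in F$, the function $y_i-U_i$ has no upward jump and
\begin{equation}\label{e:Super}
\dot U_i\ge f_i(U):=S_i(U)-G(U_i)+\delta.
\end{equation}
Then $y\le U$ on $F\times[t_0,t_1]$. The same holds with all inequalities and jump directions reversed and $\delta$ replaced by $-\delta$.
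\end{lem}

\begin{proof}
Put $w_i=(y_i-U_i)^+$. By \eqref{e:ODE} and the monotonicity of $G$, we have $w_i(t)\le\int_{t_0}^t\sum_{j\sim i,\,j\in F}w_j$ for $i\in F$. Apply Gronwall's lemma to the bounded function $\sup_{i\in F}w_i$.
\end{proof}

\subsection{Pinned interfaces retreat}
The next proposition confines the sites above the well $0$ to any $3$-closed set that contains the irregular region.

\begin{prop}\label{p:Upper}
Let $\sigma\le0$. Let $K$ be $3$-closed and contain every cell within distance $R$ of a cell that is not regular. If $n\ge0$ and $B(i,1)\cap K_n=\emptyset$, then $y_i\le\eta+\chi_i$ during $E_n$.
\end{prop}

We first build static barriers. Let $\Gamma\subset\Z^d$. A site outside $\Gamma$ is a \emph{corner} if it has exactly $d$ neighbours in $\Gamma$, and is \emph{plain} if it has fewer. A plain site is \emph{remote} if it has no neighbour in $\Gamma$ and at most one neighbour that is a corner. Call $\Gamma$ \emph{pinned} if for each $i\notin\Gamma$ there is $\lambda\in\Lambda_3$ with $\lambda\le\lambda(i)$ on $\Gamma\cap B(i,3)$.

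\begin{lem}\label{l:Geo}
If $\Gamma$ is pinned, every site outside $\Gamma$ is a corner or is plain. The $d$ neighbours of a corner that lie outside $\Gamma$ are plain, and at least one of them is remote.
\end{lem}

\begin{proof}
By symmetry take $i=0\notin\Gamma$ and $\lambda(j)=3j_1+j_2+\dots+j_d$. The sites $e_m$ lie outside $\Gamma$, which gives the first assertion. Each $e_m$ has the $d+1$ neighbours $0$ and $e_m+e_l$ outside $\Gamma$, so it is plain. A neighbour $j\neq0$ of $e_1$ has $\lambda(j)\ge2$. So $j\notin\Gamma$, and its only possible neighbour in $\Gamma$ is $j-e_1$. As $d\ge2$, the site $j$ is plain. Hence $e_1$ is remote.
\end{proof}

For pinned $\Gamma$ define
$$U^\Gamma=\begin{cases}1+\delta&\text{on }\Gamma,\\6\theta&\text{at corners},\\\eta&\text{at plain sites that are not remote},\\\varphi(7\theta)&\text{at remote sites}.\end{cases}$$
If $\Gamma\subset\Gamma'$ are both pinned, a corner of $\Gamma$ either lies in $\Gamma'$ or is a corner of $\Gamma'$. It follows that a remote site of $\Gamma'$ is remote for $\Gamma$. Thus
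\begin{equation}\label{e:Mono}
U^\Gamma\le U^{\Gamma'}.
\end{equation}

We shall check \eqref{e:Super} by means of three estimates.
\begin{enumerate}
\item[(U1)] Let $U_i\ge\eta$. If $S_i(U)\le d-3\theta$ then $f_i\le-\theta$. If $S_i(U)\le d-\frac12$ then $f_i\le-\frac14$.
\item[(U2)] Let $0\le u\le1$ and $U_i\ge\varphi(u+\theta)$. If $U\le u$ at one neighbour and $U\le\eta$ at the others, then $f_i\le-\theta/2$.
\item[(U3)] Let $U_i=u\in[6\theta,1-4\theta]$. If $U\le1+\delta$ at $d$ neighbours, $U\le\varphi(u+\theta)$ at one more, and $U\le\eta$ at the rest, then $f_i\le-\delta$.
\end{enumerate}
Indeed, (U1) follows from $G(\eta)=d-\theta$. In (U2) we have $f_i\le2d\eta-\theta+\delta$. In (U3),
$$f_i\le(d+1)\delta-\eta\big(r(u+\theta)-r(u+2\theta)\big)\le(d+1)\delta-\eta\,r(2)\le-\delta.$$
By Lemma \ref{l:Geo}, these estimates with $u=6\theta$ give
\begin{equation}\label{e:Static}
f_i(U^\Gamma)\le0\qquad\text{for all }i\notin\Gamma.
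\end{equation}

\begin{proof}[Proof of Proposition \ref{p:Upper}]
We show by induction on $n$ that $y(nN)\le U^{K_n}$ outside $K_n$, and obtain the conclusion along the way. For $n=0$ this holds since $\sigma\le0$.

\medskip\noindent\underline{\emph{Step 1:}} The barrier during $E_n$. Let $i\notin K_n\cap K_{n+1}$. Then $(i,n)$ or $(i,n+1)$ lies outside $K$. Hence all cells in $B(i,R)\times\{n\}$ are regular, and $\lambda\le\lambda(i)$ on $K_n\cap B(i,R)$ for some $\lambda\in\Lambda_3$. In particular, every set between $K_n\cap K_{n+1}$ and $K_n$ is pinned.

Start from $K_n$, and remove each site of $K_n\setminus K_{n+1}$ at the time of its first kick $\le-a$ in $E_n$. Such a kick exists by (b). Call the current set $\Gamma(t)$.

Let $F$ be the set of all $i$ with $(i,n)$ regular, and put $U=13$ outside $F$. On $F$ put $U(t)=U^{\Gamma(t)}$, except that after each kick at a site $j\in F$ we modify $U$ in $B(j,3)$ for a time at most $T_0$. The modifications are described in Steps 2 and 3. On $F\cap\Gamma(t)$ they always give $U_i=1+\delta+\chi_i$. There \eqref{e:Super} holds, because $f_i\le26d-31d+\delta$. Sites outside $\Gamma(t)$ have all their neighbours in $F$.

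By (c), there is no other kick in $B(j,R)$ within time $T$ of a kick at $j$. So the inequality \eqref{e:Super} at a given site and time involves at most one modification, and no further site near $j$ is removed while that modification lasts. In view of \eqref{e:Static}, it is enough to treat a single kick. We place it at time $0$ and write $\Gamma$ for the current set just before it.

\medskip\noindent\underline{\emph{Step 2:}} A kick at $j$ that removes nothing. Let $\mcl C$ be the set of corners in $B(j,2)$. Let $\mcl R$ be the set of remote sites that lie in $B(j,1)$ or are adjacent to $\mcl C$. Put
$$u(t)=2z(1+t)\quad(0\le t\le2),\qquad u(t)=6z-\delta(t-2)\quad(t\ge2),$$
and stop when $u=6\theta$. Modify $U^\Gamma$ as follows.
\begin{itemize}
\item On $\mcl C$ put $U=u(t)$.
\item On $\mcl R$ put $U=\eta$ for $t\le1$. Let $U$ decrease linearly to $\varphi(6z+\theta)$ during $[1,2]$, and put $U=\varphi(u(t)+\theta)$ afterwards.
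\item If $j$ is not a corner, add $z(1-t)^+$ to $U_j$.
\end{itemize}
At time $0$ no coordinate of $U$ jumps down, and $U_j$ jumps up by at least $z$. So $y-U$ has no upward jump. At the end $U$ has returned continuously to $U^\Gamma$. We check \eqref{e:Super}.

Every plain site has
$$S_i(U)\le(d-1)(1+\delta)+6(d+1)z+z\le d-\tfrac12.$$
So (U1) covers the plain sites that are not remote, and the sites of $\mcl R$ for $t\le1$. For $t\ge1$ the sites of $\mcl R$ have $\dot U\ge-\eta\ge-\theta/2$, and (U2) applies, first with $u=6z$ and then with $u=u(t)$. A remote site outside $\mcl R$ is adjacent neither to $j$ nor to $\mcl C$, so (U2) applies with $u=6\theta$.

For $t\le2$, a corner in $\mcl C$ has $f_i\le z+d\eta+(d+1)\delta\le2z=\dot u$. For $t\ge2$ it is covered by (U3). A corner outside $\mcl C$ is not adjacent to $j$. Its remote neighbours lie outside $B(j,1)$ and are adjacent to no other corner, so they are not in $\mcl R$. Hence (U3) applies to it with $u=6\theta$.

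\medskip\noindent\underline{\emph{Step 3:}} A kick $\le-a$ that removes $j$. Put $\Gamma'=\Gamma\setminus\{j\}$. Let $\mcl C$ now be the set of corners of $\Gamma$ adjacent to $j$. For $\Gamma'$ these sites are plain and not remote. Let $\mcl R$ be the set of sites that are remote for $\Gamma'$ but not for $\Gamma$. Then $U^{\Gamma'}$ and $U^\Gamma$ differ only on $\{j\}\cup\mcl C\cup\mcl R\subset B(j,2)$.

We pass from $U^\Gamma$ to $U^{\Gamma'}$, keeping $U\le U^\Gamma$ throughout. By \eqref{e:Static}, a site therefore needs no checking as long as it keeps its old value.

For $0\le t\le7$ put
$$U_j(t)=1-54d\theta+7d\theta t.$$
At time $0$ the value $U_j$ drops by $54d\theta+\delta\le a$, so $y_j-U_j$ does not jump up. Since $\Gamma'$ is pinned, $j$ has at most $d$ neighbours in $\Gamma$. Hence $f_j\le6d\theta+(d+1)\delta\le\dot U_j$. From now on $U_j$ will never exceed $u_0:=1-5d\theta$.

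On $\mcl C$, let $U$ decrease linearly from $6\theta$ to $\eta$ during $[0,6]$ and then stay there. The speed is at most $\theta$. By Lemma \ref{l:Geo}, at these sites
$$S_i(U)\le(d-1)(1+\delta)+u_0+d\eta\le d-3\theta,$$
so (U1) applies. Two cases remain.

\emph{The site $j$ is a corner of $\Gamma'$.} During $[6,7]$ let $U$ decrease linearly on $\mcl R$ from $\eta$ to $\varphi(u_0+\theta)$. For $t\ge7$ put $U_j=u(t):=u_0-\delta(t-7)$, and $U=\varphi(u(t)+\theta)$ on $\mcl R$, until $u=6\theta$. For $t\ge6$ all plain sites of $\Gamma'$ have $U\le\eta$, so (U2) applies on $\mcl R$. The site $j$ has a neighbour that is remote for $\Gamma'$, and this neighbour belongs to $\mcl R$. So (U3) applies at $j$ for $t\ge7$.

\emph{The site $j$ is plain for $\Gamma'$.} Then $S_j(U)\le d-\frac12$. By (U1) we may lower $U_j$ from $u_0$ to $\eta$ at speed $\frac14$, starting at time $7$. During one more unit of time, lower $U$ linearly on $\mcl R$ from $\eta$ to $\varphi(7\theta)$. This is allowed by (U2) with $u=6\theta$.

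In both cases we reach $U^{\Gamma'}$ within time $T_0$.

\medskip\noindent\underline{\emph{Step 4:}} Conclusion. At time $nN$ we have $y\le U$ on $F$, by the induction hypothesis and \eqref{e:Wall}. Lemmas \ref{l:Reg} and \ref{l:Comp} give $y\le U$ on $F\times E_n$. By (c), all modifications are over at the end of $E_n$. At that time, by \eqref{e:Mono},
$$y\le U^{K_n\cap K_{n+1}}\le U^{K_{n+1}}\quad\text{outside }K_{n+1}.$$
This completes the induction. If $B(i,1)\cap K_n=\emptyset$, then $i$ is plain throughout $E_n$, and $U_i\le\eta+\chi_i$.
\end{proof}

\subsection{Diagonal interfaces advance}
A corner of a pinned set is held back by its remote neighbour, which is adjacent to no other corner. On a diagonal interface each such neighbour is adjacent to $d\ge2$ corners, and this reverses the sign of the force.

Say that $i$ is \emph{up} at time $t$ if $y_i(t)\ge1$ and $y_j(t)\ge\varphi(1-\theta)$ for all $j\sim i$. A set of sites is \emph{calm} during $[t_0,t_1]\subset E_n$ if, for each of its sites $j$, the cell $(j,n)$ is regular, there is no kick at $j$ during $[t_0,t_1]$, and $y_j\ge-\eta$ on $[t_0,t_1]$.

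\begin{lem}\label{l:Grow}
Let $B(i,3)$ be calm during $[t_0,t_1]$.
\begin{enumerate}
\item Let $\Sigma\ni i$ be a translate of $\{0,1\}^d$. If all sites of $\Sigma$ are up at time $t_0$, they stay up until $t_1$.
\item Let $\lambda\in\Lambda_1$. If $y_j\ge1$ during $[t_0,t_1]$ for all $j\in B(i,3)$ with $\lambda(j)>\lambda(i)$, then $i$ is up during $[t_0+T_0,t_1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $U=1$ on $\Sigma$, $U=\varphi(1-\theta)$ on the other sites adjacent to $\Sigma$, and $U=-\eta$ elsewhere. On $\Sigma$,
$$S(U)-G(1)=\eta\,r(1-2\theta)-d\eta\,r(1-\theta)=d\eta\,r(1-\theta)\ge\delta.$$
On the adjacent sites, $S(U)-G(U)\ge\theta-2d\eta\ge\delta$. Apply Lemma \ref{l:Comp} from below, with $F$ consisting of $\Sigma$ and the adjacent sites.

(2) By symmetry take $i=0$ and $\lambda(j)=-(j_1+\dots+j_d)$. A site $j\in B(0,1)$ with $\lambda(j)=0$ has $S_j(y)\ge d-d\eta$. So $\dot y_j\ge\theta/2$ whenever $y_j\le5\theta$. From time $t_0+11$ on, all these sites have $y_j\ge5\theta$.

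Each site $e_m$ is adjacent to at least two of them, namely $0$ and $e_m-e_l$ with $l\neq m$. So $S_{e_m}(y)\ge10\theta-2d\eta$, and $\dot y_{e_m}\ge\theta$ whenever $y_{e_m}\le\varphi(8\theta)$. Hence $y_{e_m}\ge\varphi(8\theta)$ at time $t_0+12$.

From that time on, put $u(t)=\min\{5\theta+\delta(t-t_0-12),1\}$ and $F=\{0,e_1,\dots,e_d\}$. Take $U_0=u$ and $U_{e_m}=\varphi(u+3\theta)$. The boundary values are $1$ at $-e_m$, $5\theta$ at $e_m-e_l$ for $l\ne m$, and $-\eta$ elsewhere. By \eqref{e:GFacts},
\begin{align*}
S_0(U)-G(U_0)-\delta&\ge\eta\,r(u+2\theta)-d\eta\,r(u+3\theta)-\delta=\tfrac12\eta\,r(u+2\theta)-\delta\ge\delta,\\
S_{e_m}(U)-G(U_{e_m})-\delta&\ge2\theta-2d\eta-\delta\ge\delta.
\end{align*}
Since $\dot U\le\delta$ on $F$, Lemma \ref{l:Comp} gives $y\ge U$ on $F$. From time $t_0+T_0$ on we have $u=1$, and so $0$ is up.
\end{proof}

\begin{prop}\label{p:Lower}
Let $\sigma=1$, and let $D$ be $1$-closed. Suppose that every cell $(j,n)$, $n\ge0$, within distance $R$ of a cell outside $D$ is regular and satisfies
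\begin{equation}\label{e:Floor}
y_j\ge-\eta-\chi_j\quad\text{during }E_n.
\end{equation}
Then the following holds for all $n\ge0$ and $t\in E_n$.
\begin{enumerate}
\item[$(*)_t$] If $i\notin D_n$ and there is no kick in $B(i,3)$ during $(t-T_1,t]\cap E_n$, then $i$ is up at time $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that all sites outside $D_n$ are up at time $nN$. This is true for $n=0$. We prove $(*)_t$ on $E_n$, and then recover the supposition for $n+1$.

\medskip\noindent\underline{\emph{Step 1:}} It suffices to deduce $(*)_t$ from the statements $(*)_{t'}$ with $nN\le t'\le t-1$. Let $i$ be as in $(*)_t$. By \eqref{e:Closed} there is $\lambda\in\Lambda_1$ such that
$$\Pi=\{k\in B(i,R):\lambda(k)>\lambda(i)\}$$
is disjoint from $D_n$. The set $\Pi\cup\{i\}$ contains a translate $\Sigma\ni i$ of $\{0,1\}^d$. If there is no kick in $B(i,3)$ during $[nN,t]$, then $i$ is up at time $t$ by Lemma \ref{l:Grow}(1).

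Otherwise let the last such kick occur at the site $j$ and the time $s\le t-T_1$. By (c), there is no other kick in $B(j,R)$ during $[s-T,s+T]$. So $B(j,6)$ is calm during $[s+1,s+T_1-1]$. By $(*)$ at earlier times, all sites of $\Pi\cap(B(j,6)\setminus B(j,3))$ are up during this interval.

The form $\lambda$ takes at most $6d+1$ values on $B(j,3)$. Apply Lemma \ref{l:Grow}(2) to the sites of $(\Pi\cup\{i\})\cap B(j,3)$, in decreasing order of $\lambda$. They are all up at time
$$s+1+(6d+1)T_0=s+T_1-1.$$
So all of $\Sigma$ is up at that time. The ball $B(i,3)$ is calm from then until $t$, and Lemma \ref{l:Grow}(1) shows that $i$ is up at time $t$.

\medskip\noindent\underline{\emph{Step 2:}} Let $i\notin D_{n+1}$. Condition \eqref{e:Closed} at $(i,n+1)$ again gives a set $\Pi$ disjoint from $D_n$. The cells in $B(i,R)\times\{n\}$ are regular, so there is no kick in $B(i,R)$ during the last $T$ time units of $E_n$. During the last $T_0$ time units, $B(i,3)$ is therefore calm, and the sites of $\Pi\cap B(i,3)$ are up by $(*)$. By Lemma \ref{l:Grow}(2), the site $i$ is up at time $(n+1)N$.
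\end{proof}

\section{Proof of coexistence results}

Both theorems follow from a criterion that involves only the L\'evy measure. It asks that the jumps which move pinned interfaces back be much more frequent than the jumps over which we have no control.

\begin{prop}\label{p:Crit}
Let $p\in(0,1]$ and $z=\min\{\e,1/(100d)\}$. There is $A=A(d,p,\e)$ with the following property. Let $0<a\le z$, and let $V$ and $h_0$ be as in Section \ref{s:Pot}. If
\begin{equation}\label{e:Crit}
\min\big\{\nu((-\infty,-a]),\ \nu([a,\infty))\big\}>A\int_{|u|>z}|u|^p\,\nu(du),
\end{equation}
then there is $\beta_0$ such that for $\beta\ge\beta_0$ and $\|h\|\le h_0$ the system has the phases $-1,0,1$ at scale $1$.
\end{prop}

\begin{proof}
The integral in \eqref{e:Crit} is finite, so $\E|Z(1)|^p<\infty$ by \cite[Theorem 25.3]{Sa}.

\medskip\noindent\underline{\emph{Step 1:}} Choice of constants. In the notation of Lemma \ref{l:Closed}, put $c_1=3^*$ and $c_2=(c_1+1)^*$. Fix $\ell$ so that this lemma holds for $c=3$ and for $c=c_1+1$. Let $\e_1$ be given by Lemma \ref{l:Sparse} with $c=c_2$. Choose $A$ such that
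\begin{equation}\label{e:A}
2e^{-\sqrt A}+z^{-p}A^{-1/2}<\e_1.
\end{equation}
None of these constants depends on $a$ or on $Z$.

Define $\tau>0$ by requiring that $\tau$ times the left side of \eqref{e:Crit} equals $\sqrt A$. Then $\tau\int_{|u|>z}|u|^p\nu(du)\le A^{-1/2}$. Put $N=\beta\tau$. In the original time scale the epochs are the fixed intervals $[n\tau,(n+1)\tau]$.

\medskip\noindent\underline{\emph{Step 2:}} Bad cells are rare. The goodness and the radius of a cell $v$ are determined by the noise increments in the cells of $B(v,R)$, and increments in distinct cells are independent. Condition (b) does not depend on $\beta$, and it fails with probability at most the left side of \eqref{e:A}.

Now let $\beta\to\infty$. Almost surely the kicks in $B(i,R)$ during an epoch are finite in number and occur at distinct interior times. So (c) holds with probability tending to one. The maximal increment of a c\`adl\`ag path over windows of length $1/\beta$ converges to the size of its largest jump. So the probability that (b) holds and (a) fails tends to zero.

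For the same reason $W_v$ converges to the size $J$ of the largest jump in the cell. By dominated convergence,
$$\limsup_{\beta\to\infty}\E[W_v^p;W_v>1]\le\E[J^p;J\ge1]\le\tau\int_{|u|>z}|u|^p\nu(du)<\e_1.$$
These limits are uniform in $v$, since all cells with $n\ge1$ have the same law, and so do all cells with $n=0$. By Markov's inequality, \eqref{e:Rare} holds for all large $\beta$.

\medskip\noindent\underline{\emph{Step 3:}} The phases persist. Take the sparse family of Lemma \ref{l:Sparse}. Every cell within distance $R$ of a cell that is not regular lies in $\mcl N(3)$. Lemma \ref{l:Closed} gives a $3$-closed set $K$ and a $1$-closed set $D$ with
$$\mcl N(3)\subset K\subset\mcl N(c_1),\qquad\mcl N(c_1+1)\subset D\subset\mcl N(c_2).$$
The function $G$ is odd and the definition of a good cell is symmetric. So Proposition \ref{p:Upper} applies to $y$ when $\sigma\le0$, and to $-y$ when $\sigma\ge0$.

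Since $\ell_0\ge R+1$, a cell within distance $R$ of the complement of $D$ is at distance more than $1$ from $K$. Such a cell is regular, and for $\sigma=1$ it satisfies \eqref{e:Floor}, by Proposition \ref{p:Upper} applied to $-y$. So Proposition \ref{p:Lower} applies to $y$ when $\sigma=1$. In the same way it applies to $-y$ when $\sigma=-1$.

Let $t\in E_n$. Suppose that $(i,n)\notin\mcl N(c_2)$ and that there is no kick in $B(i,3)$ during $(t-T_1,t]$. If $\sigma=0$ we obtain $|y_i(t)|\le\eta$. If $\sigma=\pm1$ we obtain, using also \eqref{e:Wall}, that $1\le\sigma y_i(t)\le1+\delta$. In each case $|Y_i(t)-\sigma|\le\eta+\kappa\le\e$. Therefore
$$\PP\big(|Y_i(t)-\sigma|>\e\big)\le\frac\e2+\frac{7^dT_1}\beta\,\nu(\{|u|>\kappa/2\})\le\e$$
for all large $\beta$, uniformly in $i$, $t$ and $h$. This is (1) of Definition \ref{d:Phase}.

\medskip\noindent\underline{\emph{Step 4:}} Invariant measures. By Lemma \ref{l:Apriori} and Proposition \ref{p:Exist}, the time averages of the laws of $X(t)$ have a weak limit point $\mu^\sigma$ on $\mathbb B$, and it is invariant. It is translation invariant if $h$ is constant. The set $\{|x_i-\sigma|>\e\}$ is open, so its $\mu^\sigma$-measure is at most $\e$.
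\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:Stable}}]
Take $p=\alpha_0/2$. Here $\nu$ is a multiple of $|u|^{-1-\alpha}du$. The left side of \eqref{e:Crit}, divided by the integral on the right, equals
$$\frac{\alpha-p}{2\alpha}\,z^{-p}\Big(\frac za\Big)^\alpha\ge\frac14\Big(\frac za\Big)^{\alpha_0}.$$
Choose $a$ so small that this exceeds $A$. Then $V$ and $h_0$ do not depend on $\alpha\in[\alpha_0,2)$, and Proposition \ref{p:Crit} applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:Levy}}]
Suppose first that $\nu$ charges both half lines. Choose $a_0>0$ such that $\nu((-\infty,-a_0])$ and $\nu([a_0,\infty))$ are positive. For the noise $Z/s$ and for $a=a_0/s$, the left side of \eqref{e:Crit} does not depend on $s$. The integral equals $s^{-p}\int_{|u|>sz}|u|^p\nu(du)$, which tends to $0$ as $s\to\infty$. So Proposition \ref{p:Crit} applies to $Z/s$ for large $s$. If $X$ solves \eqref{e:Sys} with noise $Z/s$, then $sX$ solves it with noise $Z$, potential $s^2V(\cdot/s)$ and field $sh$. This gives three phases at scale $s$.

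In general, after replacing $X$ by $-X$ if necessary, $\nu$ charges $(-\infty,0)$. Keep \eqref{e:G} on $[0,\infty)$, but put $G(u)=30du/\delta$ for $u<0$. Choose $g$ as in \eqref{e:g}, with no parity condition. Drop the requirement of positive jumps from (b) and from \eqref{e:Crit}, and take $\sigma\in\{0,1\}$.

At a regular cell we now have $\dot y_i\ge30d-26d-\delta\ge1$ whenever $y_i\le-\delta$. So the proof of \eqref{e:Wall} gives
$$-\delta-\chi_i\le y_i\le1+\delta+\chi_i.$$
This lower bound replaces the application of Proposition \ref{p:Upper} to $-y$. For $\sigma\in\{0,1\}$, that application was the only other use of the oddness of $G$, and the only use of positive kicks. The rest of the proof of Proposition \ref{p:Crit} and the rescaling are unchanged, and they give the phases $0$ and $1$.
\end{proof}

\section{Appendix}

The dynamics was constructed in \cite{XZ10} for $1<\alpha\le2$. Since we allow other noises, we give a short pathwise construction. Equip $\mathbb B$ with the norm $\|x\|_*=\sum_ie^{-|i|}|x_i|$.

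\begin{prop}\label{p:Exist}
Let Assumption \ref{a:Main} hold. For each initial value in $\mathbb B$, equation \eqref{e:Sys} has a unique solution such that $\sup_{s\le t}|X_i(s)|$ grows at most polynomially in $i$ for every $t$. The solutions form a Markov process. If $\sup_{i,t}\E|X_i(t)|^p<\infty$, then the time averages of the laws of $X(t)$ are tight in $\mathbb B$, and their limit points are invariant.
\end{prop}

\begin{proof}
We have $\E\sup_{s\le t}|Z(s)|^p<\infty$. By the Borel--Cantelli lemma, $\sup_{s\le t}|Z_i(s)|$ almost surely grows at most polynomially in $i$, for all $t$.

Solve the equation in $B(0,L)$ with zero values outside. Put $w_i=X_i-Z_i$ in this box and $w_i=0$ elsewhere. Since $g$ is increasing,
$$\frac d{dt}|w_i|\le\beta\Big(\sum_{j\sim i}\big(|w_j|+|Z_j|\big)+|g(Z_i)|+|h_i|\Big).$$
Gronwall's lemma in a polynomially weighted maximum norm excludes explosion and gives a polynomial bound that is uniform in $L$. So each $w_i$ is Lipschitz on bounded intervals, uniformly in $L$, and a subsequence converges to a solution.

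Two solutions with the same noise satisfy $\frac d{dt}|X_i-X_i'|\le\beta\sum_{j\sim i}|X_j-X_j'|$. Hence
\begin{equation}\label{e:Lip}
\|X(t)-X'(t)\|_*\le e^{6d\beta t}\|X(0)-X'(0)\|_*.
\end{equation}
This gives uniqueness. It follows that the whole approximating sequence converges, and that the solution is adapted and Markov.

Fix $\rho>d/p$. The sets $\{x:|x_i|\le C(1+|i|)^\rho\text{ for all }i\}$ are compact in $\mathbb B$. Under the moment bound their complements have probability $O(C^{-p})$, uniformly in $t$. This proves tightness. By \eqref{e:Lip} the semigroup preserves bounded Lipschitz functions, so the Krylov--Bogoliubov argument shows that the limit points are invariant.
\end{proof}

\end{document}
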